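\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Moderately Discontinuous Homotopy and horn neighbourhoods]{A short proof of the comparison theorem for Moderately Discontinuous Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez de Bobadilla, Heinze and Pe Pereira which identifies the Moderately Discontinuous homotopy groups of a pair of subanalytic germs, for the outer metric, with the ordinary homotopy groups of their punctured horn neighbourhoods. The tools are Tietze's extension theorem, cell decomposition and Hardt triviality. We also prove the homology statement of the theorem, without using the Mayer--Vietoris sequence of Moderately Discontinuous Homology.
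\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof of the main comparison theorem of Moderately Discontinuous (MD) Homotopy. This is a theory of Lipschitz invariants of subanalytic germs, introduced by Fern\'andez de Bobadilla, Heinze and Pe Pereira in \cite{MDpi} as a companion to the homology theory which they built with Sampaio in \cite{MDH}.

A loop in this theory is a subanalytic family of loops which approaches the vertex of a germ $X$ linearly in a parameter $t$, and which may have jumps of size $o(t^b)$. The comparison theorem \cite[Section 5.2]{MDpi} says that, for the outer metric, the resulting groups are the ordinary homotopy groups of the punctured $b'$-horn neighbourhood of $X$, for any $b'$ slightly bigger than $b$ (see Theorem \ref{theo:main}). The Hurewicz theorem and the finiteness results of \cite{MDpi} are deduced from it. The statement includes the corresponding isomorphism in homology, which was conjectured by Birbrair and proved in \cite{MDH}.

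We keep the plan of \cite{MDpi}: pass to continuous loops in a direct system of horn neighbourhoods, and show that the system stabilizes. Each of the three difficult steps of that plan is replaced by an argument of one paragraph.
\begin{itemize}
\item To make a loop continuous, \cite{MDpi} triangulates its domain, builds a ``skeleton thickening decomposition'' with a system of trivializations, deforms the loop along it and interpolates. We correct the pieces of the loop one after another by Tietze's theorem (Proposition \ref{prop:approx}(1)).
\item To bring a nearby loop back to $X$, \cite{MDpi} uses a piecewise nearest point retraction and a result on moving loops into dense subsets, both of which rest on \cite{MDH}. We use that a cell is a retract of an open set (Proposition \ref{prop:approx}(2)).
\item For the stabilization, \cite{MDpi} refers to the invertible cobordism techniques of \cite{MDH}. We read it off a single Hardt trivialization (Lemma \ref{lem:stable}). Applying Hardt's theorem to nested families is a standard device; see for instance \cite{GV,BK}.
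\end{itemize}
The remaining step, the case $b=\infty$, is elementary. We include it with a variant of the proof in \cite{MDpi} (Proposition \ref{prop:slices}).

The proof for homotopy is complete at the end of Section \ref{sec:comp}. The homology statement is quoted in \cite{MDpi} from \cite{MDH}, where it depends on a metric Mayer--Vietoris theorem. In the last section we derive it from the same tools and a dimension count. Only definitions are taken from \cite{MDpi} and \cite{MDH}.

\section{Setting and notation}\label{sec:setting}

Subanalytic means globally subanalytic. Germs are taken at the origin of $\RR^n$, are represented inside the unit ball, and carry the euclidean distance $d$. They need not be closed. We write $B_r$ for the open ball of radius $r$ about the origin. We fix $b\in[1,\infty)$ and $\eta>0$; for the degenerate range $b<1$ see Remark \ref{rem:conventions}.

We use freely definable choice, monotonicity, triangulation and dimension theory, as in \cite{vdD}, together with the following standard facts.
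\begin{enumerate}
\item[(O1)] A subanalytic function on $(0,\epsilon)$ either vanishes near $0$ or is asymptotic to $at^q$ with $a\neq0$ and $q\in\QQ$ \cite{vdD86}.
\item[(O2)] The domain of a subanalytic map has a finite partition into cells on which the map is continuous. Each cell is sent homeomorphically onto an open subset of some $\RR^e$ by a coordinate projection \cite[Chapter 3]{vdD}.
\item[(O3)] (Tietze) A continuous subanalytic function on a closed subanalytic subset of a subanalytic set $A$ has a continuous subanalytic extension to $A$ \cite[Chapter 8]{vdD}.
\item[(O4)] (Hardt) In an o-minimal expansion of the real field, let $f:E\to S$ be continuous and definable, and let finitely many definable subsets of $E$ be given. Then $S$ has a finite definable partition such that $f$ is definably trivial over each piece, compatibly with the given subsets \cite[Chapter 9]{vdD}. This applies in particular to $\RR_{an,\exp}$, which is o-minimal \cite{DMM}.
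\end{enumerate}

\subsection{Negligible functions}

For a compact convex polytope $Q$ put
$$C(Q)=\{(ty,t):y\in Q,\ t>0\}.$$
We use $(y,t)$ as coordinates, and regard subsets of $C(Q)$ and maps on them as germs at $t=0$. A \emph{l.v.a.\ map} (linearly vertex approaching map) is a continuous subanalytic map $f$ with $t/K\leq\|f(y,t)\|\leq Kt$ for some constant $K$. A \emph{point} in a germ $X$ is a l.v.a.\ map $(0,\epsilon)\to X$. A point in $C(Q)$ is \emph{normal} if it has the form $t\mapsto(y(t),t)$.

\begin{lema}\label{lem:negligible}
For a subanalytic function $u\geq0$ on $Z\subset C(Q)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $u\leq t^c$ on $Z$ for some rational $c>b$;
\item $u(\q(t))=o(t^b)$ for every point $\q$ in $Z$;
\item $u(\q(t))=o(t^b)$ for every normal point $\q$ in $Z$.
\end{enumerate}
\end{lema}
\begin{proof}
Only (iii)$\Rightarrow$(i) needs an argument, and we may assume that the germ $Z$ is not empty. Let $m(t)$ be the supremum of $\min\{1,u\}$ on the level $t$ of $Z$. Definable choice and monotonicity give a normal point $\q$ with $u(\q(t))\geq m(t)/2$. So $m(t)=o(t^b)$, and (O1) gives (i).
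\end{proof}

We call such a function \emph{negligible}. We write $f\approx g$ if $\|f-g\|$ is negligible on the common domain of $f$ and $g$. Since $b\geq1$, a continuous subanalytic map which differs negligibly from a l.v.a.\ map is again l.v.a.

\subsection{Conical structures and horn neighbourhoods}\label{sec:conical}

Given finitely many subanalytic subsets of $\RR^n\setminus\{0\}$, apply (O4) to the norm. For small $r$ we get a \emph{conical structure}: a subanalytic homeomorphism $B_r\setminus\{0\}\to L\times(0,r)$ whose second component is the norm, and which takes each of the subsets to a product $L'\times(0,r)$. We denote by $\Phi(z,s)$ the point of norm $s$ with the same first component as $z$.

For $c>1$ the \emph{punctured $c$-horn neighbourhood} of $X$ is the union of open balls
$$\calH_c(X)=\bigcup_{x\in X}B\big(x,\min\{\eta\|x\|^c,\|x\|/2\}\big).$$
The cut-off $\|x\|/2$ is inactive for small $x$; it saves us from shrinking the representative of $X$ as $c$ varies. So, as a germ, this is the set $\calH_{c,\eta}(X)\setminus\{0\}$ of \cite{MDpi}. It is open, it decreases as $c$ grows, and it is subanalytic for rational $c$.

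Let $1<c<c'$ and $A>0$. For $z\neq0$ small enough the definition gives
\begin{equation}\label{eq:horn}
\begin{aligned}
z\in\calH_{c'}(X)&\ \Longrightarrow\ d(z,X)\leq\eta(2\|z\|)^{c'},\\
d(z,X)\leq A\|z\|^{c'}&\ \Longrightarrow\ z\in\calH_c(X).
\end{aligned}
\end{equation}
Hence, for a l.v.a.\ map $F$, the function $d(F,X)$ is negligible if and only if $F$ takes values in $\calH_c(X)$ for some $c>b$.

\section{$b$-moderately discontinuous homotopy groups and continuous loops}

\subsection{Approximation of weak $b$-maps}

By Lemma \ref{lem:negligible} the next definition agrees with the one in \cite{MDpi}, which is phrased in terms of points.

\begin{definition}
A \emph{weak $b$-map} $\varphi:C(Q)\to X$ is a collection $\{(C_j,f_j)\}_{j=1}^m$, where the $C_j$ are closed subanalytic sets covering $C(Q)$ and the $f_j:C_j\to X$ are l.v.a.\ maps with $f_i\approx f_j$ for all $i,j$. Two collections are \emph{$b$-equivalent}, and are identified, if $f\approx f'$ for every map $f$ of the first and every map $f'$ of the second.
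\end{definition}

A condition on $\varphi$, such as $\varphi\approx F$, means that condition on every $f_j$.

\begin{prop}\label{prop:approx}
Let $X$ be a subanalytic germ in $\RR^n$.
\begin{enumerate}
\item For any weak $b$-map $\varphi=\{(C_j,f_j)\}_{j=1}^m$ from $C(Q)$ to $X$ there is a l.v.a.\ map $F:C(Q)\to\RR^n$ with $F\approx\varphi$ and $F|_{C_1}=f_1$.
\item For any l.v.a.\ map $F:C(Q)\to\RR^n$ with $d(F,X)$ negligible there is a weak $b$-map $\varphi_F:C(Q)\to X$ with $\varphi_F\approx F$. It is unique up to $b$-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Start with $F=f_1$ on $C_1$. Suppose that $F$ is defined on $D=C_1\cup\dots\cup C_{j-1}$ and that $F\approx f_i$ for all $i\leq m$. Choose a rational $c>b$ with $\|F-f_j\|\leq t^c$ on $D\cap C_j$. By (O3), extend $F-f_j$ from $D\cap C_j$ to a continuous subanalytic map $e:C_j\to\RR^n$. Truncate each coordinate of $e$ to $[-t^c,t^c]$; this does not change $e$ on $D\cap C_j$. Put $F=f_j+e$ on $C_j$. Then $F$ is continuous on $D\cup C_j$, because both sets are closed, and $F\approx f_j\approx f_i$ on $C_j\cap C_i$. We conclude by induction.

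(2) Choose a rational $c>b$ and a representative $Z=Q\times(0,\epsilon)$ on which $d(F,X)<t^c$. Definable choice gives a subanalytic map $g:Z\to X$ with $\|F-g\|<t^c$. Let $S_j$ be the cells and $\pi_j$ the projections which (O2) provides for $g$. The map
$$g_j=g\circ(\pi_j|_{S_j})^{-1}\circ\pi_j$$
is continuous on the open set $\pi_j^{-1}(\pi_j(S_j))$, takes values in $X$, and equals $g$ on $S_j$. So the sets $U_j=\{\|F-g_j\|<t^c\}\supset S_j$ form an open cover of $Z$. Put $\delta_j=\min\{1,d(\cdot,Z\setminus U_j)\}$. The closed sets $C_j=\{\delta_j=\max_i\delta_i\}$ cover $Z$, and $C_j\subset U_j$. We take $\varphi_F=\{(C_j,g_j|_{C_j})\}_j$. The triangle inequality shows that it is a weak $b$-map, and gives uniqueness.
\end{proof}

\subsection{The MD homotopy groups as a direct limit}

Let $Y\subset X$ be subanalytic germs and let $\p$ be a point in $Y$. We also write $\p$ for the map $(y,t)\mapsto\p(t)$. Let $I=[0,1]$ and $k\geq1$, and let $J$ be the union of the closed facets of $I^k$ other than $I^{k-1}\times\{1\}$. In the absolute case we take $J=\partial I^k$ and omit $Y$ throughout.

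\begin{definition}\label{def:loops}
A \emph{$(k,b)$-loop} is a weak $b$-map $\varphi:C(I^k)\to X$ such that $d(\varphi,Y)$ is negligible on $C(\partial I^k)$ and $\varphi\approx\p$ on $C(J)$. A \emph{$(k,\infty)$-loop} is a l.v.a.\ map $C(I^k)\to X$ which sends $C(\partial I^k)$ to $Y$ and equals $\p$ on $C(J)$. Homotopies are defined on $C(I^k\times I)$, with the same conditions on $C(\partial I^k\times I)$ and $C(J\times I)$. The sets of homotopy classes are $MD\pi^b_k(X,Y,\p)$ and $MD\pi^\infty_k(X,Y,\p)$.
\end{definition}

Concatenation in the first coordinate makes these sets groups, for $k\geq1$ in the absolute case and $k\geq2$ in the relative one. The boundary conditions are equivalent to those of \cite{MDpi}, by Lemma \ref{lem:negligible} and definable choice. (There $\partial I^{k-1}\times\{1\}$ is left out of $J$. This makes no difference: by Proposition \ref{prop:approx}(1) the condition $\varphi\approx\p$ passes to the closure.)

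\begin{cor}\label{cor:limit}
There is a bijection, compatible with concatenation,
$$\varinjlim_{c\in\QQ,\ c\searrow b}MD\pi_k^\infty(\calH_c(X),\calH_c(Y),\p)\longrightarrow MD\pi_k^b(X,Y,\p).$$
\end{cor}
\begin{proof}
By \eqref{eq:horn}, the limit consists of the l.v.a.\ maps $F:C(I^k)\to\RR^n$ with $d(F,X)$ negligible, $d(F,Y)$ negligible on $C(\partial I^k)$ and $F=\p$ on $C(J)$, modulo homotopies of the same kind. Send $F$ to $\varphi_F$. Proposition \ref{prop:approx}(2) applies to homotopies as well, and its uniqueness part shows that the assignment is well defined on classes and respects concatenation.

Given a $(k,b)$-loop $\varphi$, add $(C(J),\p)$ to it as its first piece. Proposition \ref{prop:approx}(1) then gives $F$ as above with $\varphi_F=\varphi$. This proves surjectivity. In the same way, a homotopy from $\varphi_{F_0}$ to $\varphi_{F_1}$ gives a continuous homotopy whose ends satisfy $F_i'\approx F_i$. The linear homotopies $(1-s)F_i+sF_i'$ satisfy the three conditions above. This proves injectivity.
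\end{proof}

\section{Comparison theorems}\label{sec:comp}

\subsection{The case $b=\infty$}

We choose the representative of $\p$ so that $\|\p(t)\|$ is strictly increasing. Ordinary homotopy sets based at the different points $\p(t)$ are identified by transport along $\p$, and we omit the base point.

\begin{prop}[cf.\ {\cite[Section 5.1]{MDpi}}]\label{prop:slices}
Let $V\subset U$ be open subanalytic subsets of $\RR^n\setminus\{0\}$, let $\p$ be a point in $V$, and let $r$ be small. Sending $F$ to its slice $F_t=F(\cdot,t)$, for small $t$, defines a bijection, compatible with concatenation,
$$MD\pi_k^\infty(U,V,\p)\longrightarrow\pi_k(U\cap B_r,V\cap B_r).$$
\end{prop}
\begin{proof}
The map is clearly well defined and respects concatenation. Its target can be computed with subanalytic loops and homotopies. Indeed, since the sets are open, any loop or homotopy is linearly homotopic, within the pair and relative to the base point, to its piecewise linear interpolation on a fine triangulation of the cube.

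Take a conical structure compatible with $U$, $V$ and the image of $\p$. For a subanalytic loop $f$ based on $\p$, the cone $\hat f(y,t)=\Phi(f(y),\|\p(t)\|)$ is a $(k,\infty)$-loop. Varying the second argument of $\Phi$ linearly deforms its slices to $f$. This proves surjectivity.

For any $(k,\infty)$-loop $F$ and small $t_0$, the formula
\begin{equation}\label{eq:cone}
(y,s,t)\longmapsto\Phi\Big(F\big(y,(1-s)t+st_0\big),\ (1-s)\|F(y,t)\|+s\|\p(t)\|\Big)
\end{equation}
defines a l.v.a.\ map, which equals $\p(t)$ for $y\in J$ and lies in $V$ for $y\in\partial I^k$. It is a homotopy from $F$ to the cone over $F_{t_0}$. The cone over a subanalytic homotopy is a homotopy of the cones, so injectivity follows.
\end{proof}

\subsection{Germs with the outer metric and their horn neighbourhoods}

For a pair of subanalytic germs $Y\subset X$ put
$$W(c,r)=(\calH_c(X)\cap B_r,\ \calH_c(Y)\cap B_r).$$

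\begin{lema}\label{lem:stable}
There are $b_0>b$ and a continuous positive function $\epsilon$ on $(b,b_0)$ with the following property. Let $D=\{(c,r):b<c<b_0,\ 0<r<\epsilon(c)\}$. If $(c,r),(c',r')\in D$ with $c\leq c'$ and $r'\leq r$, then the inclusion $W(c',r')\subset W(c,r)$ is a homotopy equivalence of pairs.
\end{lema}
\begin{proof}
The family $W(c,r)$, for $c>1$ and $0<r<1$, is definable in $\RR_{an,\exp}$. By (O4) it is trivial over each cell of a cell decomposition of the $(c,r)$-plane, with $c$ as first coordinate. Over a short enough interval $(b,b_0)$, the cell just above $r=0$ has the form $D$. So there are a pair $W$ and homeomorphisms of pairs $h_{c,r}:W\to W(c,r)$, jointly continuous on $D\times W$.

Choose a positive $r''<r'$ which is smaller than the minimum of $\epsilon$ on $[c,c']$. Let $\gamma$ be the polygonal path through $(c',r')$, $(c',r'')$, $(c,r'')$ and $(c,r)$. It lies in $D$, and $W(\gamma(s))\subset W(c,r)$ for all $s$. Therefore $h_{\gamma(s)}\circ h_{c',r'}^{-1}$ is a homotopy of maps of pairs from the inclusion to a homeomorphism.
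\end{proof}

We can now prove the comparison theorem.

\begin{theo}[\cite{MDpi}, \cite{MDH}]\label{theo:main}
Let $(X,Y,\p)$ be a pointed pair of subanalytic germs in $\RR^n$ with the outer metric, and let $1\leq b<\infty$ and $\eta>0$. There is $b_0>b$ such that, for every $b'\in(b,b_0)$, every small enough $r$ (depending on $b'$) and every small enough $t_0$, we have for all $k\geq1$
\begin{align}
MD\pi_k^b(X,Y,\p)&\cong\pi_k\big(\calH_{b'}(X)\cap B_r,\ \calH_{b'}(Y)\cap B_r,\ \p(t_0)\big),\label{eq:mainpi}\\
MDH_k^b(X,Y;\ZZ)&\cong H_k\big(\calH_{b'}(X)\cap B_r,\ \calH_{b'}(Y)\cap B_r;\ZZ\big).\label{eq:mainH}
\end{align}
The same holds in the absolute case. These are group isomorphisms, except for \eqref{eq:mainpi} in the relative case with $k=1$, which is a bijection of pointed sets.
\end{theo}
\begin{proof}[Proof of \eqref{eq:mainpi}]
Take $b_0$ and $D$ from Lemma \ref{lem:stable}, and let $(b',r)\in D$. For rational $c\in(b,b_0)$ and small $r'$, Proposition \ref{prop:slices} identifies $MD\pi_k^\infty(\calH_c(X),\calH_c(Y),\p)$ with $\pi_k(W(c,r'))$. Taking slices commutes with inclusions. So, by Lemma \ref{lem:stable}, all maps of the direct system in Corollary \ref{cor:limit} are bijective in this range of $c$. Choosing $c\in(b',b_0)$ and $r'\leq r$, and using the lemma once more, we obtain
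$$MD\pi_k^b(X,Y,\p)\cong\pi_k(W(c,r'))\cong\pi_k(W(b',r)).$$
Every bijection used respects concatenation.
\end{proof}

The isomorphism \eqref{eq:mainH} is proved in Section \ref{sec:homology}.

\begin{remark}\label{rem:conventions}
Two conventions of \cite{MDpi} are covered as follows.

(a) There $b<1$ is allowed. In that range any two l.v.a.\ maps are $b$-equivalent, so the relative MD groups are trivial. For $b'<1$ the sets $\calH_{b',\eta}(X)$ and $\calH_{b',\eta}(Y)$ both contain a ball about the origin, so the relative statement holds trivially with $b_0=1$. The absolute statement does need $b\geq1$, because a punctured ball is not contractible.

(b) There the absolute case is written as the case $Y=\mathrm{Im}\,\p$. This gives the same groups, since $\calH_c(Y)\cap B_r$ is then contractible for $(c,r)\in D$. To see it, let $\alpha$ parametrize $Y$ by the norm; it is Lipschitz by (O1) applied to its derivative. For $c<c'<b_0$ and $z\in\calH_{c'}(Y)$ we have $\|z-\alpha(\|z\|)\|=O(\|z\|^{c'})$. By \eqref{eq:horn}, the segment from $z$ to $\alpha(\|z\|)$ lies in $\calH_c(Y)$ for small $z$. Hence the homotopy equivalence $\calH_{c'}(Y)\cap B_{r'}\subset\calH_c(Y)\cap B_r$ deforms into an arc when $r'$ is small.
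\end{remark}

\section{The comparison theorem for MD Homology}\label{sec:homology}

The new feature in homology is that chains are identified with their subdivisions. We show that these identifications generate an acyclic complex, by a dimension count modelled on cellular homology. The chains which appear lie close to a set of too small a dimension, like the thin chains of Valette \cite{Val}. In this section $Y$ may be empty, and $\dim$ is the dimension of a germ, so that $\dim C(\Delta_k)=k+1$ for the standard simplex $\Delta_k$. We need two more standard facts.
\begin{enumerate}
\item[(O5)] The singular homology of a subanalytic pair can be computed with subanalytic simplices \cite{EW}.
\item[(O6)] A bounded subanalytic set $Z\subset\RR^n$ is a finite union of subanalytic sets each of which lies, in suitable orthonormal coordinates, in the graph of a Lipschitz subanalytic map $\RR^e\to\RR^{n-e}$ with $e\leq\dim Z$. This follows from the L-regular decomposition of \cite{Kur}, extending the maps to $\RR^e$ by McShane's formula.
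\end{enumerate}

\subsection{MD chains and nearby chains}

Let $Q$ be an oriented convex polytope of dimension $k$. A \emph{subdivision} of $C(Q)$ is a finite family of l.v.a.\ embeddings $\rho_i:C(\Delta_k)\to C(Q)$ which parametrize, face to face, the maximal simplices of a subanalytic triangulation of the germ. The sign $\sgn\rho_i=\pm1$ records the orientation. Triangulating the link in a conical structure gives subdivisions compatible with any finite family of subanalytic subgerms.

\begin{definition}[\cite{MDH}]
Let $P(X)$ be the chain complex freely generated by the l.v.a.\ maps $C(\Delta_k)\to X$. The \emph{$b$-MD chain complex} $M(X)$ is its quotient by the subcomplex spanned by the chains
\begin{equation}\label{eq:relations}
\sigma-\sigma'\quad(\sigma\approx\sigma'),\qquad
\sigma-\sum_i(\sgn\rho_i)\,\sigma\circ\rho_i\quad(\{\rho_i\}\text{ a subdivision}).
\end{equation}
The homology of $M(X,Y)=\operatorname{coker}(M(Y)\to M(X))$ is $MDH^b_\bullet(X,Y;\ZZ)$.
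\end{definition}

A weak $b$-map $\varphi=\{(C_j,f_j)\}:C(Q)\to X$ has a class $[\varphi]=\sum_i(\sgn\rho_i)f_{j(i)}\circ\rho_i$ in $M_k(X)$, where $\{\rho_i\}$ is any subdivision with $\mathrm{Im}\,\rho_i\subset C_{j(i)}$. Passing to a common refinement shows that $[\varphi]$ depends only on the $b$-equivalence class of $\varphi$. Suppose that finitely many l.v.a.\ embeddings $\theta_l:C(Q_l)\to C(Q)$, with $\dim Q_l=k$, have images which cover $C(Q)$ and have disjoint interiors. A subdivision compatible with the images of all their faces shows that
\begin{equation}\label{eq:additive}
[\varphi]=\sum_l(\sgn\theta_l)\,[\varphi\circ\theta_l].
\end{equation}

Let $N(X)=\bigcup_{c>b}P(\calH_c(X))$. It is generated by the l.v.a.\ simplices $\sigma$ in $\RR^n$ with $d(\sigma,X)$ negligible. Let $R(X)\subset N(X)$ be the subcomplex spanned by the chains \eqref{eq:relations} with $\sigma,\sigma'$ in $N(X)$. Using Proposition \ref{prop:approx}(2), define
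$$\Psi:N(X)\to M(X),\qquad\Psi(\sigma)=[\varphi_\sigma].$$
By uniqueness of $\varphi_\sigma$ and \eqref{eq:additive}, $\Psi$ vanishes on $R(X)$. Subdividing $\sigma$ along the pieces of $\varphi_\sigma$ shows that $\Psi$ induces the inverse of the chain map $M(X)\to N(X)/R(X)$ given by inclusion. So $\Psi$ is a surjective chain map with kernel $R(X)$. It commutes with inclusions of germs.

The proof of Proposition \ref{prop:slices} applies to chains: replace $\|\p(t)\|$ by $t$ and the piecewise linear approximation by (O5), and note that \eqref{eq:cone} commutes with restriction to faces. For any subanalytic pair $V\subset U$ in $\RR^n\setminus\{0\}$ and small $r$ it gives
\begin{equation}\label{eq:slicesH}
H_k(P(U),P(V))\cong H_k(U\cap B_r,V\cap B_r).
\end{equation}
Taking the direct limit over rational $c$ and using Lemma \ref{lem:stable}, we obtain
\begin{equation}\label{eq:N}
H_k(N(X),N(Y))\cong H_k(W(c,r))\qquad\text{for all }(c,r)\in D.
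\end{equation}
It remains to prove that the kernel of $N(X)/N(Y)\to M(X,Y)$ is acyclic.

\subsection{Germs of small dimension}

\begin{lema}\label{lem:zero}
If $\dim Z\leq k$ then $M_k(Z)=0$.
\end{lema}
\begin{proof}
We use induction on $\dim Z$; if $Z\setminus\{0\}$ is empty there are no simplices. Given a $k$-simplex $\sigma$ we may replace $Z$ by its image. As $\sigma$ is l.v.a., this image is closed away from the origin and the fibres of $\sigma$ are compact. Apply (O4) to $\sigma$, and let $Z'$ be the union of the boundaries in $Z$ of the pieces. Then $\dim Z'<\dim Z$, and $\sigma$ is trivial over any connected subanalytic subset of $Z\setminus Z'$.

Choose a rational $c>b$ and put $Z_1=\{z\in Z:d(z,Z')\leq\|z\|^c\}$. Using a conical structure, triangulate the germ $Z$ compatibly with $Z_1$. A simplex $A\cong C(\Delta_a)$ not contained in $Z_1$ misses $Z'$, so $\sigma$ is trivial over $A$. Triangulating the fibre cuts $\sigma^{-1}(A)$ into cells $A\times\Delta_e\cong C(\Delta_a\times\Delta_e)$ on which $\sigma$ is the first projection. Their parametrizations are l.v.a.\ because $\sigma$ is. Triangulate also the germ $\sigma^{-1}(Z_1)$.

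Apply \eqref{eq:additive} to all these cells of dimension $k+1$. A cell in $\sigma^{-1}(Z_1)$ contributes a simplex of $N_k(Z')$, whose class comes through $\Psi$ from $M_k(Z')=0$. Any other cell contributes a map $\psi$ on $C(\Delta_a\times\Delta_e)$ which is independent of the factor $\Delta_e$. Here $e=k-a\geq1$, since $a+1\leq\dim Z\leq k$. Bisecting $\Delta_e$ gives $[\psi]=2[\psi]$, so $[\psi]=0$.
\end{proof}

\begin{lema}\label{lem:vanishing}
If $\dim Z\leq k$ then $H_k(N(Y\cup Z),N(Y))=0$.
\end{lema}
\begin{proof}
By (O6) and the exact sequence of a triple we may assume that $Z$ lies in a Lipschitz graph $\Gamma$ of dimension at most $k$. The vertical projection $q:\RR^n\to\Gamma$ satisfies $\|q(z)-z\|=O(d(z,Z))$.

Apply Lemma \ref{lem:stable} to the pair $(Y\cup Z,Y)$. Choose rationals $c<c'$ in $(b,b_0)$, then a small $r$, and then a much smaller $r'$. By that lemma and ordinary excision, every class in $H_k(W(c,r))$ is represented by a chain in $\calH_{c'}(Z)\cap B_{r'}$ with boundary in $\calH_{c'}(Y)$. For $z\in\calH_{c'}(Z)\cap B_{r'}$ the segment $[z,q(z)]$ has length $O(\|z\|^{c'})$. By \eqref{eq:horn} it lies in $\calH_c(Z)\cap B_r$, and also in $\calH_c(Y)$ if $z\in\calH_{c'}(Y)$. So the class comes from the pair $W(c,r)\cap\Gamma$. This pair is the product of an interval and a subanalytic pair of dimension less than $k$, so its $H_k$ vanishes. We conclude by \eqref{eq:N}.
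\end{proof}

Let $T_k\subset N_k(X)$ be the union of the groups $N_k(Z)$ over all subanalytic subgerms $Z\subset X$ with $\dim Z\leq k$. It is a subgroup.

\begin{lema}\label{lem:thin}
We have $R_k(X)\subset T_k+\partial T_{k+1}$.
\end{lema}
\begin{proof}
Let $\sigma$ be a simplex of $N_k(X)$ and put $C=C(\Delta_k)$. On any subanalytic $\Sigma\subset C$, the map $\sigma$ stays at negligible distance from a subgerm of $X$ of dimension at most $\dim\Sigma$, namely the union of the images of $\Sigma$ under the pieces of $\varphi_\sigma$.

If $\sigma\approx\sigma'$, the prism operator $h$ of the linear homotopy gives $\sigma-\sigma'=h\partial\sigma+\partial h\sigma$. By the previous paragraph $h\partial\sigma\in T_k$ and $h\sigma\in T_{k+1}$.

Given a subdivision $\{\rho_i\}$, let $\Sigma=\bigcup_i\rho_i(C(\partial\Delta_k))$, so that $\dim\Sigma\leq k$. By \eqref{eq:slicesH}, the group $H_k(P(C),P(\Sigma))$ is free on the maximal simplices of the triangulation. Both $\mathrm{id}_C$ and $\sum_i(\sgn\rho_i)\rho_i$ represent the fundamental class, that is, the sum of these simplices with the orientation of $C$. So their difference lies in $P_k(\Sigma)+\partial P_{k+1}(C)$. Composition with $\sigma$ sends this group into $T_k+\partial T_{k+1}$.
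\end{proof}

\subsection{End of the proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of \eqref{eq:mainH}]
The surjection $N(X)/N(Y)\to M(X,Y)$ induced by $\Psi$ has kernel $K/N(Y)$, where $K=R(X)+N(Y)$. By \eqref{eq:N} it suffices to show that $K/N(Y)$ is acyclic. Observe first that
\begin{equation}\label{eq:inK}
N_j(Y\cup Z)\subset K_j\qquad\text{if }Z\subset X\text{ and }\dim Z\leq j.
\end{equation}
Indeed, subdivide a simplex $\sigma$ of $N_j(Y\cup Z)$ compatibly with the set $\{d(\sigma,Y)\leq d(\sigma,Z)\}$. Each piece lies in $N_j(Y)$ or in $N_j(Z)$, and $N_j(Z)\subset\ker\Psi=R(X)$ by Lemma \ref{lem:zero}.

Now let $z\in K_k$ with $\partial z\in N(Y)$. By Lemma \ref{lem:thin} we have $z\equiv a+\partial w$ modulo $N(Y)$, where $w\in T_{k+1}$ and $a\in N_k(Z)$ for some $Z\subset X$ with $\dim Z\leq k$. Then $\partial a\in N(Y)$, so Lemma \ref{lem:vanishing} gives $w'\in N_{k+1}(Y\cup Z)$ with $a\equiv\partial w'$ modulo $N(Y)$. By \eqref{eq:inK} both $w$ and $w'$ lie in $K_{k+1}$, and $z\equiv\partial(w+w')$.
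\end{proof}

\end{document}
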